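\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\bG}{\mathbf G}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Global convergence of the continuum limits of the non-Abelian Hirota-Miwa equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Cauchy problem for the non-Abelian Hirota-Miwa equation with small smooth data in an arbitrary Banach algebra, under a smallness condition that does not involve the lattice parameters. The solution is a H\"older continuous function of these parameters in the supremum norm over all of space-time. Consequently each limit in the cascade of Li, Nimmo and Tamizhmani, which leads through two differential-difference equations to the noncommutative KP equation, converges at an algebraic rate, uniformly for all time. The same is true when the parameters tend to zero together.
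\end{abstract}

\section{Introduction}
The Hirota-Miwa equation \cite{Hi,Mi} is a lattice equation from which the KP equation and many other soliton equations can be obtained as limits. Matrix versions of it appear in \cite{NC}, and its non-Abelian form and quasideterminant solutions were studied in \cite{Ni,GNO}. Li, Nimmo and Tamizhmani \cite{LNT} found quasigrammian solutions and derived a cascade of three continuum limits. We ask whether solutions with prescribed Cauchy data actually converge along this cascade.

Let $\cA$ be a complex unital Banach algebra with norm $|\cdot|$, and let $G$ be an $\cA$-valued function of $X=(x,y,t)$. For real lattice parameters $a=(a_1,a_2,a_3)$ put
\[
v_i=(a_i,\tfrac12a_i^2,\tfrac13a_i^3),\qquad T_iG(X)=G(X+v_i),\qquad p_i=a_i^{-1},\qquad \Delta_i=p_i(T_i-1).
\]
In the parametrization of \cite{LNT}, the non-Abelian Hirota-Miwa equation is
\begin{equation}\label{HM}
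T_1(U_{23})U_{12}=T_3(U_{12})U_{23},\qquad U_{ij}=p_i-p_j+T_iG-T_jG .
\end{equation}
Written out, with a sum over $(i,j)=(1,2),(2,3),(3,1)$, it reads
\begin{equation}\label{HM2}
\sum\Bigl\{a_ia_j\bigl(\Delta_i\Delta_jG\,(a_i\Delta_iG-a_j\Delta_jG)-[\Delta_iG,\Delta_jG]\bigr)-(a_i-a_j)\Delta_i\Delta_jG\Bigr\}=0.
\end{equation}
The cascade is
\[
\boxed{\text{Hirota-Miwa}}\xrightarrow{\ a_3\to0\ }\boxed{\Delta^2\partial\text{KP}}\xrightarrow{\ a_2\to0\ }\boxed{\Delta\partial^2\text{KP}}\xrightarrow{\ a_1\to0\ }\boxed{\text{KP}}
\]
and its last three members are
\begin{gather}
a_1a_2\bigl(\Delta_1\Delta_2G\,(a_1\Delta_1G-a_2\Delta_2G)-[\Delta_1G,\Delta_2G]\bigr)=(a_1-a_2)\Delta_1\Delta_2G+a_2\Delta_2G_x-a_1\Delta_1G_x,\label{KP2}\\
a_1^2\Delta_1G_x\,\Delta_1G-a_1[\Delta_1G,G_x]=-\Delta_1G_x+\tfrac12a_1\Delta_1(G_{xx}+G_y)+G_{xx},\label{KP1}\\
(-4G_t-6G_x^2+G_{xxx})_x+3G_{yy}=6[G_x,G_y].\label{KP0}
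\end{gather}

In \cite{LNT} these limits are taken by Taylor expansion, in the equations and in quasideterminant formulae. Pogrebkov \cite{Po1} set up the inverse scattering transform for the scalar lattice equation at fixed $a$, assuming that its integral equations are uniquely solvable; the non-Abelian equation is considered in \cite{Po2}. For the scalar KP-II equation the transform is due to \cite{ABF}. It was made rigorous for small data in \cite{Wi,FS}, and Chen \cite{Ch} has recently used it to prove scattering for large real data. Equation \eqref{KP0} is linearised by a Marchenko equation in \cite{BM}. Convergence theorems are known for integrable discretizations of hyperbolic Goursat problems on bounded domains \cite{BMS}, for the KdV limit of the Toda lattice \cite{KL}, and for the KP-II limit of Fermi-Pasta-Ulam lattices on bounded intervals of KP time \cite{HP,PS}. We know of no published theorem on the convergence of \eqref{HM} to \eqref{KP0} for general Cauchy data, even locally in time.

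Our aim is to prove such a theorem, globally in time and for the whole cascade. We take the parameters in
\[
\Lambda=\{a:\ |a_1|\le1,\ |a_2|\le1,\ a_3=\theta a_2\text{ for some }\theta\in[-1,\tfrac12]\},
\]
and write $\Lambda^\circ$ for the dense subset on which the $a_i$ are nonzero and distinct. For $a\in\Lambda^\circ$, equation \eqref{HM} lives on the lattice of points $X=\sum n_iv_i$, $n\in\Z^3$. We regard $n_1$ as time and prescribe $G=g(x,y)$ on $\Gamma=\Z v_2+\Z v_3$. Data are measured by
\[
\|f\|_j=\max_{|\alpha|\le j}\ \sup_{\R^2}\,(1+|x|+|y|)^j|\partial^\alpha f|.
\]
A time step of \eqref{HM} is a recurrence in $n_2+n_3$, so it needs a boundary condition. Put $\varsigma=1$ if $p_1$ lies between $p_2$ and $p_3$, and $\varsigma=-1$ otherwise. We call a lattice solution \emph{causal} if, on each plane $n_1=\text{const}\ne0$, it is bounded and vanishes when $\varsigma n_1(n_2+n_3)$ is sufficiently large.

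\begin{theorem}\label{main}
There are absolute constants $\delta,\gamma,C>0$ with the following property. For each $g\in C_c^\infty(\R^2;\cA)$ with $\|g\|_{16}\le\delta$ there are continuous functions $G^a:\R^3\to\cA$, $a\in\Lambda$, with $|G^a(X)|\le C(1+|X|)^{-\gamma}$, such that:
\begin{enumerate}
\item[(i)] For $a\in\Lambda^\circ$, $G^a$ solves \eqref{HM}. Its restriction to the lattice is the only causal solution equal to $g$ on $\Gamma$.
\item[(ii)] Put $u^a=(T_2G^a-T_3G^a)/(a_2-a_3)$ if $a_2\neq0$, and $u^a=G^a_x$ if $a_2=0$. For all $a,a'\in\Lambda$,
\[
\sup_{\R^3}|G^a-G^{a'}|+\sup_{\R^3}|u^a-u^{a'}|\le C|a-a'|^\gamma .
\]
\item[(iii)] For $a_1a_2\ne0$, the functions $G^{(a_1,a_2,0)}$, $G^{(a_1,0,0)}$ and $G^0$ solve \eqref{KP2}, \eqref{KP1} and \eqref{KP0} respectively, in the sense of distributions. The first equals $g$ on the lines $\Z v_2+\R(1,0,0)$. The other two equal $g$ at $t=0$ and have bounded continuous derivatives in $(x,y)$ up to order four.
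\end{enumerate}
\end{theorem}

In particular, the causal lattice solution with data $g$ and the solution $G^0$ of the noncommutative KP equation differ by at most $C|a|^\gamma$ at every point of the infinite lattice.

Section~2 solves the lattice Cauchy problem with estimates that are uniform in $a$, and proves (i). Section~3 proves (ii) and then treats the three limit equations in turn. Section~4 discusses the hypotheses.

We write $A\lesssim B$ for $A\le CB$. Constants $C$, including those in powers $L^C$, are absolute and may change from line to line. For $L\ge2$ we put
\[
K_L=\{k\in\C:\ |k|\le L,\ |\im k|\ge1/L\}.
\]

\section{The non-Abelian Hirota-Miwa equation}
The algebraic scheme of this section is known. The dressing argument is that of \cite{ZM,BK}, and the lattice Green's function, its $\bar\partial$-derivative and the scattering data are those of \cite{Po1}. The mixed norm used for the direct problem is a lattice version of one used for KP-II in \cite{FS}. What we add is solvability, uniqueness and estimates that survive the degeneration of the lattice.

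\subsection{Solutions from a $\bar\partial$-problem}
For $F:\C\to\cA$ write $F^\sharp(k)=F(\bar k)$ and
\[
\cC F(k)=\frac1\pi\int\frac{F(\kappa)}{k-\kappa}\,d^2\kappa,\qquad\text{so that}\quad\bar\partial\,\cC F=F.
\]
By the Hardy-Littlewood-Sobolev inequality, $\cC$ maps $L^{6/5}$ to $L^3$ and $L^{3/2}$ to $L^6$. The kernel $|k-\kappa|^{-1}|\kappa-k_0|^{-1}$ is bounded on $L^\beta(\C)$ for $2<\beta<\infty$, by Schur's test for homogeneous kernels, since $\int|1-\kappa|^{-1}|\kappa|^{-1-2/\beta}d^2\kappa<\infty$. These are bounds for positive kernels, so they apply to $\cA$-valued functions.

Let $Y=L^1\cap L^{3/2}$. Call $Q$ \emph{admissible} if $\|Q\|_Y\le1$ and $|Q(k)|\le\delta_0\sum_{j=1}^3|k-k_j|^{-1}$ for some real $k_1,k_2,k_3$. We fix $\delta_0$ so small that $\mu\mapsto\cC(\mu^\sharp Q)$ then has norm at most $\frac12$ on $L^3$ and on $L^6$. The equation
\begin{equation}\label{dbar}
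\mu=\cC(m^\sharp Q),\qquad m=1+\mu,
\end{equation}
therefore has a unique solution in $L^3$, and $\|\mu\|_{L^3}+\|\mu\|_{L^6}\lesssim\|Q\|_Y$. Define
\[
\bG(Q)=\frac1\pi\int m^\sharp Q\,d^2k .
\]
If $Q$ is replaced by finitely many point masses, \eqref{dbar} becomes a finite linear system with a Cauchy matrix and $\bG$ becomes a quasigrammian. Thus $\bG(Q)$ is a version with continuous index of the solutions in \cite{LNT}.

For admissible $Q,Q'$ we have $\mu-\mu'=\cC((\mu-\mu')^\sharp Q)+\cC(m'^\sharp(Q-Q'))$. Since $L^6\cdot L^{3/2}\subset L^{6/5}$ and $L^3\cdot L^{3/2}\subset L^1$, it follows that
\begin{equation}\label{Lip}
\|\mu-\mu'\|_{L^3}+|\bG(Q)-\bG(Q')|\lesssim\|Q-Q'\|_Y .
\end{equation}

The dependence on $X$ enters through a phase. Let $c_1=a_1+a_2+a_3$ and $c_2=a_1a_2+a_2a_3+a_3a_1$. For $k\notin\R$, integrating along the segment $[0,k]$, put
\begin{gather*}
q_X(\kappa)=x+(c_1x-2y)\kappa+(c_2x-2c_1y+3t)\kappa^2,\qquad
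\varphi(k)=\int_0^k\frac{q_X(\kappa)\,d\kappa}{\prod_i(1+a_i\kappa)},\\
E^a(X;k)=e^{\varphi(\bar k)-\varphi(k)} .
\end{gather*}
Then $|E^a|=1$. Since $q_{v_i}=a_i\prod_{j\ne i}(1+a_j\kappa)$,
\begin{equation}\label{shift}
T_iE^a=z_i(k)E^a,\qquad z_i(k)=\frac{1+a_i\bar k}{1+a_ik}.
\end{equation}
For $k\in K_L$ we have $|1+a_i\kappa|\ge L^{-2}$ on the segment. Hence $\varphi$ is smooth in $(a,k)\in[-1,1]^3\times K_L$, with first and second derivatives $O(L^C|X|)$.

\begin{lemma}\label{dress}
Let $R$ be admissible and $a_1a_2a_3\neq0$, and take $Q=RE^a(X)$. Then $G(X)=\bG(Q)$ solves \eqref{HM}, and for each $X$ and almost every $k$,
\begin{equation}\label{Lax}
(p_i+k)T_im-(p_j+k)T_jm=U_{ij}m .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Lip} we may assume that $R$ is supported in $K_L$, hence bounded. Then $m$ is continuous and $m=1+G/k+O(k^{-2})$. Put $S_i=(p_i+k)T_i$. By \eqref{shift}, $S_im$ solves $\bar\partial\Phi=\Phi^\sharp Q$, as $m$ does. So does $\Phi=(S_i-S_j-U_{ij})m$, which is $O(1/k)$. Liouville's theorem gives $\Phi=\cC(\Phi^\sharp Q)$ in $L^3$, so $\Phi=0$. This is \eqref{Lax}. It implies
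\begin{align*}
(S_1-S_2)(S_2-S_3)m&=T_1(U_{23})U_{12}m+(T_1U_{23}-T_2U_{23})S_2m,\\
(S_2-S_3)(S_1-S_2)m&=T_3(U_{12})U_{23}m+(T_2U_{12}-T_3U_{12})S_2m .
\end{align*}
The left sides agree, and so do the coefficients of $S_2m$. As $m$ is invertible for large $k$, \eqref{HM} follows.
\end{proof}

Our scattering data will be dominated by the following weight. For $a\in\Lambda$ put
\[
\Pi=(1+a_2k)(1+a_3k),\qquad \sigma=\frac{2(1+|k|)|\im k|}{|\Pi|},\qquad r_a=\frac1{(1+|k|)(1+\sigma)|\Pi|}.
\]

\begin{lemma}\label{weight}
Uniformly in $a\in\Lambda$, and omitting terms with $a_j=0$,
\[
r_a\lesssim\frac1{|k|}+\frac1{|k+p_2|}+\frac1{|k+p_3|},\qquad\|r_a\|_Y\lesssim1,\qquad\|r_a1_{\C\setminus K_L}\|_Y\lesssim L^{-1/24}.
\]
\end{lemma}
\begin{proof}
In the partial fraction expansion
\[
\frac1{k\Pi}=\frac1k-\frac{a_2}{a_2-a_3}\,\frac1{k+p_2}+\frac{a_3}{a_2-a_3}\,\frac1{k+p_3}
\]
the coefficients are at most $2$ in modulus on $\Lambda$. This proves the first bound. Together with $1+\sigma\ge\sigma^{3/4}$, it also gives
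\[
r_a\lesssim(1+|k|)^{-7/4}|\im k|^{-3/4}\Bigl(1+\sum_{j=2,3}\Bigl|\frac k{k+p_j}\Bigr|^{1/4}\Bigr).
\]
Multiply by $(1+|k|)^{1/8}+|\im k|^{-1/8}$ and integrate. The term $1$ gives a finite integral. The $j$th term is bounded outside the disc $|k+p_j|<|p_j|/2$, and by scaling this disc contributes $O(|p_j|^{-3/8}+|p_j|^{-5/8})$, where $|p_j|\ge1$. Hence $\int r_a\lesssim1$ and $\int_{\C\setminus K_L}r_a\lesssim L^{-1/8}$.

By the first bound, $\{r_a>\lambda\}$ has area $O(\lambda^{-2})$. For any set $\Omega$ it follows that $\int_\Omega r_a^{3/2}\lesssim\lambda^{1/2}\int_\Omega r_a+\lambda^{-1/2}$. Take $\lambda=1$ for $\Omega=\C$, and $\lambda=L^{1/8}$ for $\Omega=\C\setminus K_L$.
\end{proof}

\subsection{The direct problem}
\begin{prop}\label{direct}
Let $g$ be as in Theorem~\ref{main}, with $\delta$ small. There are functions $R^a:\C\setminus\R\to\cA$, $a\in\Lambda$, such that
\begin{gather}
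|R^a|\lesssim\|g\|_{16}(1+\sigma)^{-4}r_a,\label{size}\\
|R^a(k)-R^{a'}(k')|\lesssim L^C(|a-a'|+|k-k'|)^{1/4}\qquad(k,k'\in K_L).\label{hold}
\end{gather}
For $a\in\Lambda^\circ$, the function $G^a=\bG(R^aE^a)$ satisfies $(T_2-T_3)G^a=(T_2-T_3)g$ on $\Gamma$.
\end{prop}

We prove this in five steps. Until the end of the last step $a\in\Lambda^\circ$. We identify the plane spanned by $v_2,v_3$ with the $(x,y)$-plane by projection.

\paragraph{The Green's operator}
Put $h=a_2-a_3$, $\tau=a_2a_3/2$ and
\[
D_1=(T_2-T_3)/h,\qquad D_2=(\Delta_2-\Delta_3)/h,\qquad w=D_1g .
\]
The operators $D_1$ and $D_2$ are the divided differences of $\alpha\mapsto\exp(\alpha\partial_x+\frac12\alpha^2\partial_y)$ at $(a_2,a_3)$ and at $(0,a_2,a_3)$. So $D_j$ is an average of bounded translates of differential operators of order $j$ with bounded coefficients. Its derivatives in $a$ have the same form, with order $j+1$. With $G=g$, the case $(i,j)=(2,3)$ of \eqref{Lax} is
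\begin{equation}\label{spat}
(kD_1+D_2)m=wm .
\end{equation}
We solve this on all of $\R^2$, for $k\ne-p_2,-p_3$.

Both $T_2$ and $T_3$ shift $s=y-\frac12(a_2+a_3)x$ by $-\tau$. In the variables $(\xi,\eta)$ dual to $(x,s)$, the symbol of $kD_1+D_2$ is
\[
P_k=\frac{1-\lambda(\xi)e^{-i\tau\eta}}{2\tau},\qquad\lambda(\xi)=\frac{(p_2+k)e^{ia_2\xi}-(p_3+k)e^{ia_3\xi}}{p_2-p_3},
\]
and
\[
|\lambda|^2=\text{const}-4|\tau||\Pi|h^{-2}\cos(h\xi+\text{const}).
\]
Suppose that $|P_k|<\varrho\le\frac18$. Then $\bigl||\lambda|^2-1\bigr|\lesssim|\tau|\varrho$, which confines the cosine to an interval of length $O(h^2\varrho/|\Pi|)$. So $\xi$ lies in a set of measure $O((\varrho/|\Pi|)^{1/2})$ per unit interval. For each such $\xi$, $\eta$ lies in a set of measure $O(\varrho)$ per unit interval. Therefore, on every unit square,
\begin{equation}\label{sub}
\iint|P_k|^{-5/4}d\xi\,d\eta\lesssim1+|\Pi|^{-1/2}.
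\end{equation}

Let $\cG_k$ be the Fourier multiplier $1/P_k$, and let a tilde denote the Fourier transform in $x$ at fixed $s$. Summing a geometric series gives
\begin{equation}\label{green}
\widetilde{\cG_kf}(\xi,s)=\pm2\tau\sum_l\lambda(\xi)^l\tilde f(\xi,s-l\tau).
\end{equation}
Here we take $+$ and $l\ge0$ if $|\lambda|<1$, and $-$ and $l<0$ if $|\lambda|>1$. In both cases $|\lambda^l|\le1$.

Let $W$ be the algebra of $\cA$-valued functions of $x$ with integrable Fourier transform, with constants adjoined. Let $B^j$ consist of the functions whose derivatives up to order $j$ are bounded continuous functions of $s$ with values in $W$. The $W$-norm of a function $f(\cdot,s)$ is $O((1+|s|)^{-2}\|f\|_4)$, and $|\tau|\sum_l(1+|s-l\tau|)^{-2}\lesssim1$. Since $\cG_k$ commutes with derivatives, \eqref{green} gives
\begin{equation}\label{Gbound}
\|\cG_k(ff')\|_{B^j}\lesssim\|f\|_{j+4}\|f'\|_{B^j}\qquad(j\le10),
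\end{equation}
uniformly in $a$ and $k$.

\paragraph{The Jost function}
For small $\delta$, the operator $f\mapsto\cG_k(wf)$ has norm at most $\frac12$ on $B^0$ and on $B^{10}$. Define $m=1+\mu$ by
\begin{equation}\label{jost}
m=1+\cG_k(wm).
\end{equation}
This solves \eqref{spat}. Because $w=D_1g$, we have $k\,\cG_kw=g-\cG_kD_2g$. With \eqref{Gbound} this yields
\begin{equation}\label{mubound}
\|\mu\|_{B^{10}}\lesssim\|g\|_{16}/(1+|k|).
\end{equation}

\paragraph{The scattering data}
On the plane of $v_2,v_3$ we have $q_X=(1+a_1\kappa)(x-2s\kappa)$. There $E^a(X;k)$ is a plane wave $E_k(x,y)$. For $k\in K_L$, its frequency and the derivatives of its frequency in $(a,k)$ are $O(L^C)$. Let $I_af=|\tau h|\sum_\Gamma f$, where $|\tau h|$ is the area of a cell of $\Gamma$. Define
\[
R^a(k)=J(k)\,I_a[\bar E_kwm],\qquad J(k)=\frac{i\operatorname{sgn}\im k}{\pi\,\overline{\Pi(k)}} .
\]
By \eqref{shift},
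\[
D_1E_k=bE_k,\qquad D_2E_k=-kbE_k,\qquad b=\frac{\bar k-k}{\Pi},\qquad |b|+|kb|=\sigma .
\]
Summation by parts gives $I_a[\bar E_kD_1f]=b\,I_a[\bar E_kf]$, and similarly for $D_2$. Hence $|I_a[\bar E_kf]|\lesssim(1+\sigma)^{-j}\|f\|_{2j}$ for $j=5,6$. Now
\[
I_a[\bar E_kwm]=b\,I_a[\bar E_kg]+I_a[\bar E_kw\mu],\qquad |b|=\sigma/(1+|k|),
\]
so \eqref{mubound} gives \eqref{size}. By Lemma~\ref{weight}, $R^a$ is admissible for small $\delta$.

\paragraph{The $\bar\partial$-equation}
The symbol $P_k$ is a function on the torus $|z_2|=|z_3|=1$, where $z_j$ is the symbol of $T_j$:
\[
hP_k(z)=(p_2+k)z_2-(p_3+k)z_3-(p_2-p_3).
\]
So $\cG_k$ is convolution along $\Gamma$ with the Fourier coefficients $\mathfrak g_k$ of $1/P_k$.

For $\kappa\neq-p_2,-p_3$, the zeros of $P_\kappa$ correspond to the intersections of two circles. They are $(1,1)$ and $z(\kappa)=(z_2(\kappa),z_3(\kappa))$, and they coincide when $\kappa$ is real. Since $P_\kappa(z)$ is affine in $\kappa$, the map $\kappa\mapsto z(\kappa)$ is a bijection from $\C\setminus\R$ onto the torus with the circles $z_2=1$, $z_3=1$ and $z_2=z_3$ removed. Its Jacobian in angle coordinates is $8|\tau h||\im\kappa||\Pi(\kappa)|^{-2}$, and $P_k(z(\kappa))=(k-\kappa)b(\kappa)$. Changing variables, we find
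\[
\mathfrak g_k(X)=\frac{|\tau h|}\pi\int\frac{J(\kappa)E_\kappa(X)}{k-\kappa}\,d^2\kappa\qquad(X\in\Gamma).
\]
Thus $\mathfrak g_k(X)$ is continuous in $k\ne-p_2,-p_3$ and smooth off $\R$, with $\bar\partial\mathfrak g_k=|\tau h|JE_k$.

On the finite support of $w|_\Gamma$, equation \eqref{jost} is a finite linear system. Every function on this support extends to an element of $B^0$, so the powers of the matrix $\cG_kw$ decay geometrically and the system is invertible. Hence, for $X\in\Gamma$, $m$ has the same regularity in $k$ as $\mathfrak g_k$. Off $\R$ it satisfies
\[
\bar\partial m=E_kR^a+\cG_k(w\,\bar\partial m).
\]
The identity $P_k(z(k)z)=P_{\bar k}(z)$ means that $\cG_kE_k=E_k\cG_{\bar k}$ on $\Gamma$. So the unique solution of this equation is $\bar\partial m=m^\sharp R^aE_k$.

By \eqref{size} and \eqref{mubound}, $\mu-\cC(m^\sharp R^aE_k)$ lies in $L^3$. It is holomorphic off $\R$ and continuous except at two points. It is therefore entire, and so zero. Thus on $\Gamma$ the Jost function is the solution of \eqref{dbar} with $Q=R^aE^a$. Comparing \eqref{Lax} with \eqref{spat} for large $k$ gives $D_1G^a=D_1g$ on $\Gamma$.

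\paragraph{Dependence on the parameters}
Let primes refer to $(a',k')$, and put $d=|a-a'|+|k-k'|$. In proving \eqref{hold} we may assume that $d\le1$ and that $k,k'$ lie in the same half-plane, since otherwise it follows from \eqref{size}.

In the frequency $\zeta$ dual to $(x,y)$ we have $|P-P'|\lesssim L(1+|\zeta|)^3d$. Also
\[
|1/P-1/P'|\le2|P-P'|^{1/4}\bigl(|P|^{-5/4}+|P'|^{-5/4}\bigr).
\]
By \eqref{sub}, the Fourier transform of $(\cG-\cG')f$ therefore has $L^1$-norm $O(L^Cd^{1/4}\|f\|_{10})$. This norm dominates the $B^0$-norm, whichever shear is used to define $s$. For the same reason $m'$ belongs to the space $B^0$ defined with $a$. We have $\|w-w'\|_4\lesssim d$ and
\[
m-m'=\cG(w(m-m'))+\cG((w-w')m')+(\cG-\cG')(w'm').
\]
Hence $\|m-m'\|_{B^0}\lesssim L^Cd^{1/4}$.

Next we show that
\begin{equation}\label{riem}
|I_af-I_{a'}f|\lesssim|a-a'|\,\|f\|_{10}.
\end{equation}
By Poisson summation, $I_af=\sum\hat f(\omega)$, where $\omega$ runs over the solutions of
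\[
\omega_1+\tfrac12a_i\omega_2=2\pi j_i/a_i\qquad(i=2,3;\ j_2,j_3\in\Z).
\]
If $j_i\ne0$ then $|\omega|\ge1/|a_i|$. In particular $|\omega|\ge1/|a_2|\ge1$ for all $\omega\ne0$, so the points $\omega$ are $1$-separated. Differentiating the two equations and using $|h|\ge|a_2|/2$ gives $|\nabla_a\omega|\lesssim|\omega|^3$. Since $|\hat f|+|\nabla\hat f|\lesssim(1+|\omega|)^{-10}\|f\|_{10}$, we get $|\nabla_aI_af|\lesssim\|f\|_{10}$ wherever $a_2a_3\ne0$.

As $a_3\to0$ the sum of the terms with $j_3\ne0$ tends to zero, and as $a_2\to0$ only $\omega=0$ remains. So $I_af$ extends continuously to $\Lambda$. The set $\Lambda$ consists of two convex wedges joined along $a_2=a_3=0$, and any two of its points are connected within it by a polygonal path of comparable length. This proves \eqref{riem}.

Finally,
\[
I_a[\bar Ewm]-I_{a'}[\bar E'w'm']=I_a[\bar Ew(m-m')]+I_a[(\bar Ew-\bar E'w')m']+(I_a-I_{a'})[\bar E'w'm'].
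\]
The three terms are $O(L^Cd^{1/4})$, $O(L^Cd)$ and $O(L^Cd)$. Also $J$ is Lipschitz in $(a,k)$ with constant $O(L^C)$. This proves \eqref{hold} on $\Lambda^\circ$. We define $R^a$ on the rest of $\Lambda$ by continuity, which preserves \eqref{size} and \eqref{hold}. \qed

\medskip
From now on $G^a=\bG(R^aE^a)$ for all $a\in\Lambda$. By \eqref{Lip} this function is continuous in $X$, and we take $\delta$ so small that $|G^a|<\frac18$.

\subsection{Decay}
Call a family $(R^a)_{a\in\Lambda}$ \emph{regular} if it satisfies \eqref{hold} and $|R^a|\lesssim\delta\,r_a$.

\begin{lemma}\label{decay}
There is an absolute $\gamma_1>0$ such that every regular family satisfies
\[
|\bG(R^aE^a(X))|\lesssim(1+|X|)^{-\gamma_1}.
\]
If $k_*\ne-p_2,-p_3$ is real, then $\mu(X,k)$ is continuous in $k$ near $k_*$, and $\mu(X,k_*)\to0$ as $|X|\to\infty$.
\end{lemma}
\begin{proof}
Let $\rho=|X|\ge1$. We claim that
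\begin{equation}\label{osc}
\Bigl|\int_{K_L}\psi E^a\,d^2k\Bigr|\lesssim L^C\rho^{-1/6}\|\psi\|_{C^{1/4}(K_L)} .
\end{equation}
The largest coefficient of $q_X$ is comparable to $\rho$. Factor $q_X$ as a constant times two affine functions, each with largest coefficient of modulus $1$. This shows that $\{|k|\le L,\ |q_X|<\epsilon\rho\}$ has area $O(L^2\epsilon)$.

Tile the plane by squares of side $\ell=\rho^{-2/3}$. Discard those not contained in $K_L$, and those at whose centre $|q_X|<\rho^{5/6}$. The part of $K_L$ that is lost has area $O(L^C\rho^{-1/6})$. On a remaining square with centre $k_0$, replace $\psi$ by $\psi(k_0)$ and replace the phase $-2\im\varphi$ by its linearization. Taking $\psi$ of norm $1$, the error in the integrand is $O(\ell^{1/4}+L^C\rho\ell^2)=O(L^C\rho^{-1/6})$. The mean of the resulting plane wave over the square is $O(1/(\ell|\varphi'(k_0)|))=O(L^C\rho^{-1/6})$. This proves \eqref{osc}.

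Uniformly in $X$, the function $m^\sharp Q$ has norm $O(1)$ in $L^1(\C)$ and $O(L^C)$ in $L^6(K_{2L})$. The Cauchy transform of its part in $K_{2L}$ is H\"older continuous of exponent $\frac23$. The transform of the rest is holomorphic at distance less than $1/(2L)$ from $K_L$. So $\|\mu\|_{C^{1/4}(K_L)}\lesssim L^C$. Apply \eqref{osc} with $\psi=m^\sharp R^a$, and use Lemma~\ref{weight} and $\|\mu\|_{L^3}\lesssim1$ outside $K_L$. We obtain
\[
|\bG(R^aE^a)|\lesssim L^C\rho^{-1/6}+L^{-1/24}.
\]
Now take $L$ to be a small power of $\rho$.

Near $k_*$ the function $Q$ is bounded, so $m^\sharp Q$ is bounded in $L^6$ there, uniformly in $X$. Hence $\mu$ is continuous near $k_*$. By H\"older's inequality and Lemma~\ref{weight}, the contribution of $\C\setminus K_L$ to $\cC(m^\sharp Q)(k_*)$ tends to zero as $L\to\infty$, uniformly in $X$. The contribution of $K_L$ tends to zero as $|X|\to\infty$ by \eqref{osc}.
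\end{proof}

\subsection{The Cauchy problem}
We now prove Theorem~\ref{main}(i). Fix $a\in\Lambda^\circ$ and write $G=G^a$. By Lemma~\ref{dress}, $G$ solves \eqref{HM}. By Proposition~\ref{direct}, $G-g$ is constant along the lines of $\Gamma$ in the direction $v_2-v_3$. It decays by Lemma~\ref{decay}, so $G=g$ on $\Gamma$.

As in \cite{Po1}, we describe the time step through the Jost function at $k=-p_1$. In this subsection $m=1+\mu$ is evaluated at that point. It tends to $1$ at infinity, and by continuity \eqref{Lax} gives
\begin{equation}\label{step}
U_{1j}m=(p_1-p_j)T_jm\quad(j=2,3),\qquad (p_2-p_1)T_2m-(p_3-p_1)T_3m=U_{23}m .
\end{equation}
Since $|p_2-p_3|\ge\frac12$ and $|G|<\frac18$, both $U_{23}$ and at least one $U_{1j}$ are invertible everywhere. For that $j$, $m$ is invertible if and only if $T_jm$ is. As $m\to1$, it is invertible everywhere. Within a plane $n_1=\text{const}$, we call the line $n_2+n_3=N$ the \emph{level} $N$.

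\paragraph{Causality}
Suppose that $G$ vanishes for large $\varsigma N$ on the plane $n_1=l\ge0$, as it does for $l=0$. For large $\varsigma N$ we then have
\[
(p_2-p_3)\mu=(p_2-p_1)T_2\mu-(p_3-p_1)T_3\mu .
\]
Let $M_N$ be the supremum of $|\mu|$ on level $N$.

If $\varsigma=1$, then $|p_2-p_1|+|p_3-p_1|=|p_2-p_3|$, so $M_N\le M_{N+1}$. If $\varsigma=-1$, then $|p_2-p_1|$ and $|p_3-p_1|$ differ by $|p_2-p_3|$, so $M_{N+1}\le M_N$. In both cases $M_N\to0$ as $|N|\to\infty$, which forces $M_N=0$ for large $\varsigma N$. There the first equation of \eqref{step} gives $T_1G=T_2G=0$. By induction, $G$ is causal for $n_1>0$.

\paragraph{Uniqueness}
Let $G'$ be a causal solution that agrees with $G$ on the plane $n_1=l\ge0$. On this plane put $Z=T_1G'-T_1G$, which is bounded and vanishes for large $\varsigma N$. The difference of the two copies of \eqref{HM} can be written in either of the forms
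\begin{align}
T_1(U_{23})Z+T_2(Z)U'_{12}-T_3(Z)U'_{13}&=0,\label{un1}\\
T_1(U'_{23})Z+T_2(Z)U_{12}-T_3(Z)U_{13}&=0.\label{un2}
\end{align}
Let $\varsigma=1$. If $Z=0$ on level $N+1$, then \eqref{un1} shows that $Z=0$ on level $N$.

Let $\varsigma=-1$. If $Z=0$ on level $N$, multiply \eqref{un2} on the right by $m$ and use \eqref{step}. This gives
\[
(p_1-p_2)T_2(Zm)=(p_1-p_3)T_3(Zm).
\]
So on level $N+1$, $Zm$ is a bounded two-sided geometric sequence whose ratio is positive and different from $1$. It must vanish, and hence so does $Z$.

In both cases $Z=0$ on the whole plane, and by induction $G'=G$ for $n_1\ge0$.

\paragraph{Negative times}
The substitution $G(X)\mapsto-G(-X)$ replaces $U_{ij}(X)$ by $U_{ij}(-X-v_i-v_j)$. It therefore takes solutions of \eqref{HM} over $\cA$ to solutions over the opposite algebra $\cA^{\rm op}$, and it preserves causality. The Neumann series for \eqref{dbar} gives the absolutely convergent expansion
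\[
\bG(Q)=\sum_{j\ge1}\pi^{-j}\int\frac{Q(k_j)\cdots Q(k_1)}{\prod_{l<j}(\bar k_l-k_{l+1})}\,d^2k_1\cdots d^2k_j .
\]
Replacing $k_l$ by $\bar k_{j+1-l}$ shows that $-\bG(Q)=\bG^{\rm op}(-Q^\sharp)$. Since $E^a(X;\bar k)=E^a(-X;k)$, the function $-G(-X)$ is generated over $\cA^{\rm op}$ by the regular family $-(R^a)^\sharp$. The two preceding arguments apply to it and give causality and uniqueness for $n_1<0$. This completes the proof of (i).

\begin{rem}
When $\varsigma=1$, for example when $a=(2\epsilon,3\epsilon,\epsilon)$, the causal solution is computed level by level from the explicit recurrence
\[
T_1G=T_2G+p_2-p_1+T_1(U_{23})^{-1}T_3(U_{12})U_{23}.
\]
Theorem~\ref{main} says that this scheme never meets a singularity and that its error does not grow with time.
\end{rem}

\section{Continuum limits of the non-Abelian Hirota-Miwa equation}
We first prove Theorem~\ref{main}(ii), which controls all the limits at once. Let $(R^a)$ be any regular family, and let $d=|a-a'|$, which we may assume to be small. Lemma~\ref{weight}, \eqref{hold} and the bounds on $\varphi$ give
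\[
\|R^aE^a(X)-R^{a'}E^{a'}(X)\|_Y\lesssim L^{-1/24}+L^C(d^{1/4}+d|X|).
\]
If $|X|\le d^{-1/2}$, we take $L=d^{-1/(8C)}$ and apply \eqref{Lip}. If $|X|>d^{-1/2}$, we apply Lemma~\ref{decay} to each of the two solutions. For an absolute $\gamma\in(0,\gamma_1]$ we obtain
\begin{equation}\label{unif}
\sup_X|\bG(R^aE^a(X))-\bG(R^{a'}E^{a'}(X))|\lesssim d^{\gamma}.
\end{equation}
This is the required estimate for $G^a$.

To treat $u^a$, put $R^a_\nu=(z_3+\nu b)R^a$ for complex $|\nu|\le4$. Since $|b|\le\sigma$, \eqref{size} and \eqref{hold} show that these families are regular, uniformly in $\nu$. The function $\bG(R^a_\nu E^a)$ is holomorphic in $\nu$. It equals $T_3G^a$ at $\nu=0$ and $T_2G^a$ at $\nu=h$, where $|h|\le2$. Hence
\begin{equation}\label{cauchy}
u^a=\frac1{2\pi i}\oint_{|\nu|=4}\frac{\bG(R^a_\nu E^a)}{\nu(\nu-h)}\,d\nu .
\end{equation}
When $a_2=0$, the right side is the derivative of $\bG$ at $R^aE^a$ in the direction $(\bar k-k)R^aE^a=\partial_x(R^aE^a)$. This is $G^a_x$, by the regularity shown in Section~3.2. Applying \eqref{unif} under the integral in \eqref{cauchy} proves (ii).

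It remains to identify the limits. By H\"older's inequality, $\mu\mapsto\cC(\mu^\sharp Q')$ has norm $O(\|Q'\|_{L^2})$ on $L^3$. So the Neumann series shows that
\begin{equation}\label{ana}
\bG\text{ is analytic in }L^1\cap L^2\text{ near each admissible }Q\in L^2,
\end{equation}
with derivatives bounded in terms of $\|Q\|_{L^1\cap L^2}$.

Fix $a\in\Lambda$ and $L$, and put
\[
G_L(a',X)=\bG\bigl(1_{K_L}R^aE^{a'}(X)\bigr).
\]
By \eqref{ana} this function is smooth in $(a',X)$. By Lemma~\ref{dress} it solves \eqref{HM2} with parameters $a'$ whenever $a'_1a'_2a'_3\neq0$. The expansions of \cite{LNT}, based on
\begin{equation}\label{taylor}
\Delta_i=\partial_x+\tfrac12a_i(\partial_x^2+\partial_y)+\tfrac16a_i^2(\partial_x^3+3\partial_x\partial_y+2\partial_t)+O(a_i^3),
\end{equation}
can therefore be applied rigorously to $G_L$. By \eqref{Lip} and Lemma~\ref{weight}, $G_L(a,\cdot)\to G^a$ uniformly as $L\to\infty$.

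\subsection{Noncommutative $\Delta^2\partial$KP equation}
\paragraph{Nonlinear equation}
As $a_3'\to0$, \eqref{HM2} tends to \eqref{KP2}. Thus $G_L(a',\cdot)$ solves \eqref{KP2} whenever $a_3'=0\ne a_1'a_2'$. Take $a'=a=(a_1,a_2,0)$. Derivatives occur only linearly in \eqref{KP2}, so the uniform limit $G^a$ is a distributional solution.

\paragraph{Initial data}
Each point of $\Z v_2+\R(1,0,0)$ is a limit of points of the lattices $\Gamma$ belonging to parameters in $\Lambda^\circ$ that tend to $a$. By (i), (ii) and continuity, $G^a=g$ there.

\subsection{Noncommutative $\Delta\partial^2$KP equation}
\paragraph{Regularity}
Let $a=(a_1,0,0)$, where $a_1$ may be zero. Then $\Pi=1$ and $r_a\le1$, so $r_a\in L^1\cap L^2$. Moreover
\[
\partial_xE^a=(\bar k-k)E^a,\qquad\partial_yE^a=(k^2-\bar k^2)E^a,
\]
and both multipliers are at most $2\sigma$ in modulus. By \eqref{size}, the $(x,y)$-derivatives of $R^aE^a$ up to order four are $O(r_a)$. Dominated convergence and \eqref{ana} show that $G^a$ has bounded continuous $(x,y)$-derivatives up to order four. They are the uniform limits of the corresponding derivatives of $G_L(a,\cdot)$.

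\paragraph{Nonlinear equation}
By \eqref{taylor}, the difference of the two sides of \eqref{KP2} vanishes at $a_2=0$, and its coefficient of $a_2$ gives \eqref{KP1}. Dividing by $a_2'$ and letting $a_2'\to0$, we see that $G_L(a',\cdot)$ solves \eqref{KP1} whenever $a'=(a_1',0,0)\neq0$. Now take $a'=a$ and let $L\to\infty$. It follows that $G^a$ is a classical solution of \eqref{KP1} when $a_1\neq0$.

\paragraph{Initial data}
The lattices $\Gamma$ with $a_2=-a_3=\epsilon$ approach every point of the plane $t=0$ as $\epsilon\to0$. As before, this gives $G^a(x,y,0)=g(x,y)$, also when $a_1=0$.

\subsection{Noncommutative KP equation}
Substitute \eqref{taylor} into \eqref{KP1}. The terms of orders $1$ and $a_1$ cancel, and those of order $a_1^2$ give
\[
\tfrac12(G_x^2)_x+\tfrac12[G_x,G_y]=\tfrac1{12}G_{xxxx}+\tfrac14G_{yy}-\tfrac13G_{xt},
\]
which is \eqref{KP0}. So $G_L(0,\cdot)$ solves \eqref{KP0}. For $a=0$, the convergence of the $(x,y)$-derivatives proved in Section~3.2 allows us to let $L\to\infty$. Hence $G^0$ solves \eqref{KP0}, and its distributional derivative $G^0_{xt}$ is bounded and continuous. Its initial value was found in Section~3.2. This completes the proof of Theorem~\ref{main}.

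\begin{rem}
The Neumann series for \eqref{jost} also gives
\[
|R^a[g]-R^a[g']|\lesssim\|g-g'\|_{16}(1+\sigma)^{-4}r_a .
\]
By \eqref{Lip}, the map $g\mapsto G^a$ is therefore Lipschitz into $L^\infty(\R^3)$, uniformly in $a$. Apart from the assertions about causality and uniqueness, the theorem extends by continuity to small data in the closure of $C_c^\infty$ under $\|\cdot\|_{16}$. This includes all small Schwartz data.
\end{rem}

\section{Conclusions and discussion}
We have shown that, for small data in any Banach algebra, the four equations of the cascade have global solutions that form one H\"older continuous family in the lattice parameters. The limit is the same along every path in $\Lambda$, and the error bound is the same at all times. Two estimates are responsible. The Green's operator \eqref{green} is bounded uniformly in the lattice and spectral parameters, and the solutions decay uniformly in the lattice parameters, which prevents phase errors from accumulating.

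Several questions remain. We have not optimized $\gamma$ or the number of derivatives. Uniqueness is proved for the lattice equation; for the three limit equations we prove existence and convergence only. The definition of $\Lambda$ excludes the confluent regime $a_3/a_2\to1$, where the coefficients in the partial fraction expansion of Lemma~\ref{weight} are unbounded. Finally, smallness is used in both the direct and the inverse problem. For the scalar KP-II equation, the large data theory of \cite{Ch} uses the similarity principle for scalar $\bar\partial$-equations, and we do not know a substitute for it over a noncommutative algebra.

\end{document}
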